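\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{define}{Definition}
\newtheorem{cond}{Condition}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\textbf{Common Agency with Transparent Non-Delegated Contracts:\\ A Folk Theorem and a Revelation Principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Menu theorems identify the contracts that competing principals need, but not the outcomes that they can reach. We determine these outcomes when utility is quasilinear, money can be burned, and contracts are public and non-delegated in the sense of \citet{hx}. Contracts last one period, the agent's type may evolve, and some actions may be noncontractible. Suppose that participation is all-or-nothing, or that no principal is harmed by trades to which he is not a party. Then, for every horizon and discount factor, the equilibrium outcomes are exactly those of long-term plans satisfying incentive, obedience and participation constraints. One message per type and one alarm message suffice for every equilibrium payoff. In particular, a second principal can remove the ratchet effect. In the one-period model with perfect commitment we give an exact characterization for arbitrary externalities. It is the same for every positive probability of disclosure, and it can fail when that probability is zero.
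\end{abstract}

\section{Introduction}

A single principal with full commitment can implement any allocation that respects the agent's incentive and participation constraints. This description of what is feasible underlies most of contract theory. It is lost when the principal cannot commit to future contracts, since he will exploit what he learns (\citealp{lt}; \citealp{ht}). It is also lost when several principals share the agent, since each will exploit the contracts of the others (\citealp{bw}).

In both cases the literature has responded by finding canonical contracts. \citet{bs} and \citet{ds} do so for one principal with limited commitment. \citet{peters} and \citet{ms} show that menus are canonical under common agency. These results simplify the game, but the game must still be solved. Each principal must be checked against every deviation, and under limited commitment this must be done after every history.

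\subsection{Non-delegation and transparency}

\citet{hx} point out that common-agency models usually let the agent's message settle the principal's action. They study \emph{non-delegated} contracts, in which the message selects a set and the principal later picks from it. It then matters what a principal sees before he picks. Motivated by disclosure rules in lobbying and by the debate over secret drug contracts, they give examples in which transparency supports new efficient equilibria. They also develop generalized menu theorems for finite games with imperfect commitment. Their analysis leaves open how far transparency enlarges the set of outcomes.

We take up that question in the usual setting of applications, where there is money and the agent may reject an offer. We also let a principal burn money, for instance by giving it to an outsider. Section \ref{sec:noburn} shows that a standard model of competing sellers needs no such instrument.

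\subsection{Our results}

We ask three questions.
\begin{enumerate}
\item Which outcomes are equilibria when contracts are transparent and non-delegated, and principals cannot commit beyond the current period?
\item Is there a revelation principle for this game?
\item How much transparency is needed?
\end{enumerate}

Theorem \ref{thm:main} answers the first question. Consider a planner who commits to a long-term mechanism with public reports. He must induce the agent to report as intended and the principals to take the intended noncontractible actions, and he must keep everyone from leaving. Every outcome that he can achieve is an equilibrium outcome. The converse holds if participation is all-or-nothing, or if no principal is harmed by the trades of others. Thus the requirement that no principal gain from \emph{any} other contract reduces to one inequality: his continuation payoff must be nonnegative. No patience is needed, and the horizon may be finite.

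Theorem \ref{thm:rev} answers the second question. Every equilibrium payoff is attained with contracts whose messages are the agent's types and one alarm. The agent never has to describe a rival's contract.

Theorems \ref{thm:audit} and \ref{thm:offers} address the third question in the one-period model. Suppose that contracts and messages are secret, except that each principal learns them with probability $\varepsilon>0$. The equilibrium allocations are then the incentive compatible and individually rational ones that give each principal at least his payoff under some boycott. This set does not depend on $\varepsilon$, and externalities are unrestricted. If only the offers can be disclosed, we obtain bounds that coincide in markets with satiable demand.

All the constructions use a deposit that the principal may either refund or burn. He is indifferent between the two, so he can base his choice on facts that no court could verify. He can therefore reward a true report of a rival's deviation and punish a false one. The reward is paid only if the agent also rejects the deviator, and it is too large for the deviator to outbid at a profit.

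\subsection{Related Literature}

\citet{ep} construct universal mechanisms in which agents report on competing mechanisms. \citet{yam} and \citet{ptv} obtain folk theorems by comparing the reports of several agents. \citet{han} characterizes robust equilibria with set-valued mechanisms, three or more agents and separable utility. Comparing reports is impossible with a single agent. \citet{acmp} show that folk theorems can also fail when agents take participation decisions. For one agent, \citet{pc} study sequential contracting, and \citet{feng} constructs menu equilibria from single-principal problems.

The closest characterization is that of \citet{sz}, who builds on \citet{ps}. His principals can write contracts on one another's contracts, and they can collude on the monopoly outcome under exclusive contracting. His game is static. Our contracts never refer to a rival, and a small chance of observing him is enough. Relative to \citet{hx}, we assume more about preferences, and we obtain a description of outcomes in terms of primitives for any horizon.

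That a rival can restore a seller's commitment power was shown by \citet{ad} and \citet{gul} for patient sellers of a durable good. Theorem \ref{thm:main} gives an exact and general form of this effect. Money burning as a way to make an unverifiable evaluation credible is the idea of \citet{mac}; see also \citet{fuchs}. Offsetting rare detection by a large fine goes back to \citet{becker}. Reversion to a worst equilibrium follows \citet{abreu}, and the reduction of messages in Theorem \ref{thm:rev} adapts the argument of \citet{bs}.

\section{Examples}

In both examples the agent may accept or reject each offer separately.

\subsection{Example 1}

Two sellers with zero cost face a buyer who wants one unit and values it at $1$. Seller $j$ delivers with probability $y_j$, so her gross utility is $1-(1-y_1)(1-y_2)$.

If contracts are delegated, or if offers are never disclosed, both sellers earn zero in every equilibrium with pure offers. To see this, let the profits be $0\le\pi_1\le\pi_2$ with $\pi_2>0$. The buyer gets at most $1-\pi_1-\pi_2$. Let seller 1 deviate to sure delivery at a price $q\in(\pi_1,\pi_1+\pi_2)$. Any choice that rejects him gives the buyer what it gave before the deviation, whereas buying from him alone gives $1-q$. She accepts, and the deviation is profitable.

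Now let offers be public and non-delegated. Seller 2 offers nothing. Seller 1 offers the unit at price $1$, together with a second message after which he may either deliver for free or not trade. He is indifferent between these, and he delivers exactly when seller 2 has made an offer. On the path, the buyer pays $1$. If seller 2 enters, she can have the good for free, so entry earns nothing. The monopoly outcome is an equilibrium.

\subsection{Example 2}

Principal 1 can rent out a good at zero cost in each of two periods, with no discounting. The agent's value is constant and equals $1$ or $3$ with equal probability. Let $Q_\theta$ be the expected number of periods in which type $\theta$ rents. Type $3$ earns a rent of at least $2Q_1$, so profit is at most $(3Q_3-Q_1)/2\le3$. With commitment, a price of $3$ in both periods attains this bound.

A lone principal with one-period contracts cannot attain it. He would need $Q_3=2$ and $Q_1=0$. The first period would then reveal the low type, and he would rent to her in the second.

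Now add a second principal who has nothing to sell. He offers a contract under which he either pays the agent a large sum $B$, or collects $B$ from her and burns $2B$. Both cost him $B$. He pays her exactly when principal 1 has changed his contract and she has rejected principal 1. A price cut is now useless. Corollary \ref{cor:commit} confirms that the commitment profit is an equilibrium payoff.

\section{Preliminaries}

\subsection{Primitives}

There are $J\ge2$ principals and one agent. Dates are $n=0,\dots,N$, with $N\le\infty$. The discount factor is $\delta\in(0,1]$, with $\delta<1$ if $N=\infty$. Principal $j$ has an arbitrary action set $Y_j$, which contains a no-trade action $0_j$.

The agent's private type lies in a finite set $\Theta$. It is first drawn from a full-support prior $p$. If the type is $\theta$ and the action profile is $y$, the next type is drawn from $P(\cdot\mid\theta,y)$.

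An \emph{option} of principal $j$ is a triple $o_j=(y_j,t_j,s_j)\in Y_j\times\mathbb R\times\mathbb R_+$. He takes $y_j$, receives $t_j$ from the agent, and burns $s_j$. The \emph{null option} is $(0_j,0,0)$. Flow payoffs are
\[
U(o,\theta)=u(y,\theta)-\sum_k t_k,\qquad V_j(o,\theta)=v_j(y,\theta)+t_j-s_j .
\]
We assume $|u|,|v_j|\le K$ for some $K>0$, and normalize $u(0,\theta)=v_j(0,\theta)=0$.

Commitment within a period may be imperfect. Principal $j$ has a family $\Phi_j$ of nonempty finite subsets of $Y_j$, with $\{0_j\}\in\Phi_j$. He can commit to a member of $\Phi_j$, but not to an action inside it. An \emph{option set} is a nonempty finite union of sets $F\times\{(t,s)\}$ with $F\in\Phi_j$. Commitment is \emph{perfect within periods} if every $\Phi_j$ contains all singletons.

A \emph{contract} consists of a finite set of messages and an option set for each message. It is \emph{delegated} if all its option sets are singletons. The \emph{empty contract} has no messages and can only be rejected. A contract cannot refer to a rival's contract, message or option.

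\subsection{The game}

Each period has three stages.
\begin{enumerate}
\item The principals simultaneously offer contracts for this period.
\item The agent sends each principal a message or rejects him. A rejected principal has only the null option. Under \emph{separate participation} she may reject any subset of principals. Under \emph{joint participation} (intrinsic common agency) she must reject all or none.
\item The principals simultaneously pick options from the selected sets.
\end{enumerate}
Until Section \ref{sec:secret}, offers, messages and options become public at the end of their stage. Types and payoffs are not observed by the principals.

An \emph{equilibrium} is a perfect Bayesian equilibrium with pure offers. Mixing is allowed at Stages 2 and 3. The agent conditions on the public history and her current type. The principals hold a common belief about that type, which their own moves do not change. They update it through $P$ between periods, and by Bayes' rule after any message profile that has positive probability given the current belief and offers. If a deviation involves unbounded amounts of money, its payoff is the upper limit of the expected partial sums.

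An equilibrium is \emph{bounded} if the amounts $t_j,s_j$ in the option sets selected on its path are uniformly bounded. This is automatic when $N<\infty$. Its \emph{outcome} is the law of the sequence of types and option profiles. Let $Z^{E}$ be the set of outcomes of bounded equilibria.

\subsection{Goals}

We aim to describe $Z^E$ by a planning problem in which nobody offers contracts.

A \emph{plan} is a tree. Each node $h$ has a date and a belief $\mu_h\in\Delta(\Theta)$, and the root has date $0$ and belief $p$. At $h$ the plan specifies:
\begin{itemize}
\item a finite set $R(h)$ of reports, and a rule $\sigma_h:\Theta\to\Delta(R(h))$ under which every report has positive probability given $\mu_h$;
\item for each report $r$ and principal $j$, an option set $E_j(h,r)$ and a lottery $\alpha_j(h,r)$ on it.
\end{itemize}
Let $\mu_{h,r}$ be the posterior after $r$, and let $\alpha(h,r)$ be the product of the lotteries. Before date $N$, each $o$ in the support of $\alpha(h,r)$ leads to a node $(h,r,o)$ with belief $\sum_\theta\mu_{h,r}(\theta)P(\cdot\mid\theta,y)$. The amounts of money in a plan are required to be uniformly bounded.

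Let $\Pi_j(h)$ be principal $j$'s expected payoff from $h$ onward, and set $\Pi_j(h,r,o)=0$ if $(h,r,o)$ is not a node. For $o_j\in E_j(h,r)$ define
\[
G_j(o_j\mid h,r)=\E\big[V_j(o,\theta)+\delta\Pi_j(h,r,o)\big],
\qquad \theta\sim\mu_{h,r},\quad o_{-j}\sim\alpha_{-j}(h,r).
\]
Let $W(h,\theta)$ be the agent's value when she may choose her reports freely and may quit for good at any node. It is the unique bounded solution of
\[
W(h,\theta)=\max\Big\{0,\max_{r\in R(h)}w(h,r,\theta)\Big\},\qquad
w(h,r,\theta)=\E\big[U(o,\theta)+\delta W((h,r,o),\theta')\big],
\]
where $o\sim\alpha(h,r)$, $\theta'\sim P(\cdot\mid\theta,y)$, and $W=0$ after date $N$.

\begin{define}
A plan is \emph{sustainable} if the following hold at every node $h$.
\begin{description}
\item[(IC)] If $\mu_h(\theta)\,\sigma_h(r\mid\theta)>0$, then $w(h,r,\theta)=W(h,\theta)$.
\item[(OB)] Each $\alpha_j(h,r)$ is concentrated on the maximizers of $G_j(\cdot\mid h,r)$.
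\item[(PC)] $\Pi_j(h)\ge0$ for every $j$.
\end{description}
\end{define}

Let $Z^S$ be the set of outcomes of sustainable plans. Condition (IC) is the agent's incentive and participation constraint under full commitment. Condition (OB) is obedience, and it is vacuous when the option sets are singletons. Condition (PC) is the principals' participation constraint.

\section{Deposit contracts}\label{sec:deposit}

For $L>0$, the \emph{fined copy} of an option $o_j=(y_j,t_j,s_j)$ is
\[
o_j^L=(y_j,\;t_j+L,\;s_j+L).
\]
It costs the agent $L$ more than $o_j$, and it gives principal $j$ the same flow payoff whatever the others do. If $E$ is an option set, so is $E\cup E^L$, where $E^L=\{o^L:o\in E\}$. Choosing between an option and its fined copy amounts to refunding or burning a deposit of $L$.

\begin{define}
Given a finite set $R$, option sets $(E_j(r))_{r\in R}$ and a number $B>0$, the \emph{deposit contract} of principal $j$ has the messages $R\cup\{\mathsf a\}$. A report $r$ selects $E_j(r)\cup E_j(r)^{2B}$. The \emph{alarm} $\mathsf a$ selects the option $(0_j,-B,0)$ together with its fined copy $(0_j,B,2B)$.
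\end{define}

\section{Full equilibrium characterization I}

\begin{cond}\label{cond}
Participation is joint, or $v_j(0_j,y_{-j},\theta)\ge0$ for all $j$, $y_{-j}$ and $\theta$.
\end{cond}

The condition covers intrinsic common agency, markets in which a firm that sells nothing earns nothing, and the provision of public goods. It allows common values and any externalities among the principals who do trade.

\begin{theo}\label{thm:main}
Under Condition \ref{cond}, $Z^E=Z^S$ for every horizon and every discount factor.
\end{theo}

The theorem rests on two propositions, proved in Appendices \ref{app:suff} and \ref{app:nec}.

\begin{prop}\label{prop:suff}
In every environment, the outcome of a sustainable plan is the outcome of a bounded equilibrium in which the principals offer deposit contracts after every history.
\end{prop}

\begin{prop}\label{prop:nec}
Under Condition \ref{cond}, the outcome of every bounded equilibrium is the outcome of a sustainable plan.
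\end{prop}

\noindent\textbf{Proof of Theorem \ref{thm:main}.} Proposition \ref{prop:suff} gives $Z^S\subset Z^E$, and Proposition \ref{prop:nec} gives the reverse inclusion. $\blacksquare$

\subsection{Illustration of Propositions \ref{prop:suff} and \ref{prop:nec}}

On the path, the agent sends the same report to every principal. Inconsistent reports, partial rejections and false alarms are fined. She therefore faces the planner's joint menu, and cannot combine pieces meant for different types.

Suppose that participation is separate and principal $j$ offers some other contract. The agent can now collect $B$ from each rival by rejecting $j$ and raising the alarm. To obtain her signature, $j$ must pay her nearly $B$, which is more than any trade is worth to him. The same threat makes permanent no trade an equilibrium, \emph{whatever the principals believe about the agent}. We use that equilibrium as the continuation after every deviation. This is why the temptation to exploit past reports disappears.

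Conversely, a principal can secure zero by offering the empty contract forever. So this is the only deviation at Stage 1 that needs to be checked.

\subsection{A revelation principle}

Call a plan \emph{direct} if, at every node $h$, we have $R(h)\subset\Theta$, and each type in $R(h)$ has positive probability under $\mu_h$ and reports truthfully with positive probability.

\begin{theo}\label{thm:rev}
For every sustainable plan there is a direct sustainable plan that gives the same payoff to each principal and each initial type. Hence, under Condition \ref{cond}, the payoffs of any bounded equilibrium are attained in an equilibrium in which every contract offered has at most $|\Theta|+1$ messages.
\end{theo}

The proof is in Appendix \ref{app:rev}. The bound exceeds that of \citet{bs} by one message. It does not depend on the number of principals, the action sets or the horizon.

\subsection{Efficiency and commitment}

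An equilibrium always exists, since the plan that never trades is sustainable. Much better outcomes are available too.

\begin{coro}\label{cor:commit}
Suppose that commitment is perfect within periods.
\begin{enumerate}
\item[(i)] Let every $v_j$ be independent of $\theta$. Suppose that some policy $y_n(\theta)$ maximizes the expected discounted sum of $u+\sum_jv_j$ from every date and type. Then this policy is implemented in an equilibrium.
\item[(ii)] Let the type be constant. Let $(y(\theta),\tau(\theta))$ be an incentive compatible and individually rational one-period mechanism, where $\tau$ is the agent's total payment. Suppose that $\pi(\theta)=\tau(\theta)+\sum_jv_j(y(\theta),\theta)\ge0$ for all $\theta$. For any shares $\omega_j\ge0$ summing to one, there is an equilibrium that repeats this mechanism in every period and gives principal $j$ the flow $\omega_j\pi(\theta)$.
\end{enumerate}
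\end{coro}

The proof is in Appendix \ref{app:cor}. Suppose that the mechanism in (ii) maximizes joint profit among all randomized one-period mechanisms. Its repetition is then optimal among all long-term mechanisms, because any of these can be averaged over time (\citealp{bb}). Under private values the requirement $\pi\ge0$ holds at such an optimum, since deleting loss-making items would raise profit. Competing principals with one-period contracts then earn as much as a merged principal with full commitment.

\section{Full equilibrium characterization II}\label{sec:secret}

We now drop Condition \ref{cond} and most of the transparency. There is one period, and commitment is perfect. Actions include lotteries: each $Y_j$ is convex, and $u$ and all $v_k$ are affine in $y_j$. Independent randomizations over options can then be replaced by their means.

Each principal sees his own contract and his own message or rejection. After Stage 2, each principal independently becomes \emph{informed} with probability $\varepsilon\in(0,1]$. Under a \emph{full audit}, an informed principal sees all offers, messages and rejections. Under an \emph{audit of offers}, he sees only the offers. At $\varepsilon=1$ these are the two public-announcement protocols of \citet{hx}. Beliefs follow Bayes' rule wherever possible. An uninformed principal presumes that his rivals made their equilibrium offers, unless his message contradicts this.

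An \emph{allocation} $z$ assigns an option profile $z(\theta)$ to each type. Principal $j$'s payoff from it is $\Pi_j(z)=\sum_\theta p(\theta)V_j(z(\theta),\theta)$. We call $z$ an \emph{equilibrium allocation} if, in some equilibrium, each type $\theta$ sends a single message profile on the path and the resulting mean options are $z(\theta)$.

\subsection{Full audits}

An allocation is \emph{feasible} if $U(z(\theta),\theta)\ge\max\{0,U(z(\theta'),\theta)\}$ for all $\theta,\theta'$. A \emph{boycott of $j$} is a pair of maps $x:\Theta\to\prod_kY_k$ and $\tau:\Theta\to\mathbb R$ such that, for all $\theta,\theta'$,
\[
x_j(\theta)=0_j,\qquad u(x(\theta),\theta)-\tau(\theta)\ge u(x(\theta'),\theta)-\tau(\theta').
\]
Its \emph{value} is $\sum_\theta p(\theta)v_j(x(\theta),\theta)$.

\begin{theo}\label{thm:audit}
Consider a full audit with any $\varepsilon\in(0,1]$. Under separate participation, $z$ is an equilibrium allocation if and only if it is feasible and each principal $j$ has a boycott of value at most $\Pi_j(z)$. Under joint participation, $z$ is an equilibrium allocation if and only if it is feasible and $\Pi_j(z)\ge0$ for all $j$.
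\end{theo}

The proof is in Appendix \ref{app:audit}. The theorem covers lobbying, where a principal who stays out may be hurt by the deals of others. With two principals who choose lotteries over finite sets, all these constraints are linear, and the lowest boycott value solves a linear program.

The characterization does not depend on $\varepsilon$. In Example 1, any division of the monopoly profit is an equilibrium for every $\varepsilon>0$, while profits are zero at $\varepsilon=0$. The deposit that we use is of order $1/\varepsilon$.

\subsection{Audits of offers}

Let participation be separate. The agent's dealings with one principal are now hidden from the others. Call $z$ \emph{separately feasible} if each $z(\theta)$ maximizes $U(\cdot,\theta)$ over the product of the sets $\{z_j(\theta'):\theta'\in\Theta\}\cup\{(0_j,0,0)\}$.

A \emph{menu} $D_j$ is a finite set of options that contains the null option. Suppose that the agent chooses optimally from a profile $D$ of menus. Let $\Pi_j^+(D)$ and $\Pi_j^-(D)$ be $j$'s expected payoffs when ties are broken for him and against him, respectively.

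\begin{theo}\label{thm:offers}
Consider an audit of offers with any $\varepsilon\in(0,1]$.
\begin{enumerate}
\item[(i)] Suppose that $z$ is separately feasible, and that for each $j$ there are menus $D^j_{-j}$ with $\sup_{D_j}\Pi^+_j(D_j,D^j_{-j})\le\Pi_j(z)$. Then $z$ is an equilibrium allocation.
\item[(ii)] Every equilibrium allocation $z$ is separately feasible and satisfies $\Pi_j(z)\ge\sup_{D_j}\inf_{D_{-j}}\Pi_j^-(D)$ for all $j$.
\item[(iii)] Suppose that Condition \ref{cond} holds, and that for each $j$ there is $x_{-j}$ with
\[
u(y_j,x_{-j},\theta)+v_j(y_j,x_{-j},\theta)\le u(0_j,x_{-j},\theta)\quad\text{for all }y_j,\theta.
\]
Then the equilibrium allocations are exactly the separately feasible ones with $\Pi_j(z)\ge0$ for all $j$.
\end{enumerate}
\end{theo}

The proof is in Appendix \ref{app:offers}. Part (iii) applies when sellers with nonnegative costs supply a homogeneous good and any one of them can satiate the buyer. Costs may depend on her type. A monopolist's optimal mechanism, run by one seller, is then an equilibrium allocation, although trades are secret and nonexclusive.

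\section{Common agency without money burning}\label{sec:noburn}

Burning serves only to supply the fined copies, and other instruments can supply them.

\begin{prop}\label{prop:noburn}
Suppose that money cannot be burned, in the game or in a plan.
\begin{enumerate}
\item[(i)] Let commitment be perfect within periods, let $u$ be bounded, and let $v_j=-C_j(y_j)$, where $C_j\ge0$ is unbounded above. Require plans and bounded equilibria to have bounded costs as well as bounded transfers. Then $Z^E=Z^S$.
\item[(ii)] If $J\ge3$ and an option may include a payment to another principal, then $Z^S\subset Z^E$.
\end{enumerate}
\end{prop}

The proof is in Appendix \ref{app:noburn}. Case (i) is the usual model of sellers who can supply any quantity to a satiable buyer. A seller fines her by supplying an excessive quantity and charging the extra cost.

Some instrument of this kind is needed. In Example 2 without burning, principal 2 picks the largest transfer in the last period, whatever he has seen. Principal 1 can then again secure almost $1$ from a revealed low type, so she is served and joint profit is below $3$. The same happens if burning is allowed but all contracts are delegated.

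\section{Conclusion}

With transparency, discretion and a way to fine the agent, competition and short-term contracting restrict outcomes only through participation constraints, under Condition \ref{cond}. The policy lesson has two sides. Disclosure makes efficient coordination an equilibrium, and it does the same for collusion against the agent.

The results have limits. They require quasilinear utility and large deposits. They also rely on a principal's indifference when he decides on a fine. This cannot be avoided in general: in one period, a principal who cares only about his own option ranks his options in the same way whatever he observes. Two characterizations remain incomplete. For dynamic games that violate Condition \ref{cond} we have only Proposition \ref{prop:suff}, and we have not closed the gap in Theorem \ref{thm:offers} for general preferences.

\appendix
\section{Proofs}

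We use the fact that every finite game with perfect recall has a sequential equilibrium (\citealp{kw}). If the prior of such a game omits some types, we apply this fact to the remaining types and let the omitted ones send best replies.

\subsection{Proof of Proposition \ref{prop:suff}}\label{app:suff}

Fix a sustainable plan. Choose $B>2K$ larger than $|t_j|$ for every option in the plan. In the deposit contracts built from the plan and $B$, every fined option has $t_j\ge B$, and every unfined option has $t_j<B$.

\medskip\noindent\underline{Strategies and beliefs.} Play is governed by a public state, which is a node of the plan or an absorbing state $\bot$. It starts at the root. Set $R(\bot)=\varnothing$, $W(\bot,\cdot)=0$ and $\Pi_j(\bot)=0$. In state $h$, each principal is to offer the deposit contract built from $R(h)$, $E_j(h,\cdot)$ and $B$. The rest of the period depends on the offers actually made.

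\emph{Case 0: no principal deviates.} At a node $h$, a type with $\mu_h(\theta)>0$ draws $r$ from $\sigma_h(\cdot\mid\theta)$ and sends it to all principals. Any other type sends to all a report attaining $W(h,\theta)$, or rejects all if no report does. In state $\bot$ every type rejects all.

After $(r,\dots,r)$ with $r\in R(h)$, the belief is $\mu_{h,r}$ and the principals use $\alpha(h,r)$. The next state is $(h,r,o)$ if this is a node, and $\bot$ otherwise.

After any other message profile, the belief is unchanged and the next state is $\bot$. The principals play a Nash equilibrium of the one-period game in which those not rejected are confined to fined options.

\emph{Case 1: only principal $j$ deviates.} The next state is $\bot$. Define a message profile $b^j$ as follows. Under separate participation it rejects $j$ and sends $\mathsf a$ to every rival. Under joint participation it rejects everyone.

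Consider the one-period game that follows the offers, with the current belief as prior. Confine the rivals to their unfined option after $b^j$. After every other profile, confine the rivals who are not rejected to fined options. This game is finite. Take strategies and beliefs from one of its sequential equilibria.

\emph{Case 2: several principals deviate.} The next state is $\bot$. Use any sequential equilibrium of the one-period game that follows the offers.

These beliefs satisfy the updating rules, the belief at node $h$ is $\mu_h$, and the outcome is that of the plan. We first rule out one-step deviations, taking $W$ and $\Pi_j$ as the values of the next state.

\medskip\noindent\underline{Stage 3.} Suppose that the next state is $\bot$ regardless of the options chosen. Each option excluded by a confinement has a permitted counterpart that gives the principal the same payoff. Hence the prescribed choice is optimal among all his options.

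It remains to consider $(r,\dots,r)$ in Case 0. An unfined option $o_j$ yields $G_j(o_j\mid h,r)$. Its fined copy has the same flow payoff and leads to $\bot$, so by (PC) it yields no more. By (OB), $\alpha_j(h,r)$ is optimal.

\medskip\noindent\underline{Stage 2.} In Cases 1 and 2 the agent's choice is optimal by construction. In Case 0, the profile $(r,\dots,r)$ is worth $w(h,r,\theta)$, and rejecting everyone is worth $0$. Any other profile incurs at least one fine, so it is worth at most $K-B<0$. By (IC), her prescribed choice is optimal and is worth $W(h,\theta)$.

\medskip\noindent\underline{Stage 1.} Suppose that $j$ alone deviates. He gets $0$ after $b^j$, since all actions are then no-trade actions. Let a type send some $m\ne b^j$ with positive probability, and let $\bar t_j$ be her expected payment to $j$ after $m$.

Under separate participation, $b^j$ gives her $(J-1)B\ge B$. The profile $m$ gives her at most $K-\bar t_j$, because her payments to the rivals are nonnegative. Under joint participation, $b^j$ gives her $0$, and $m$ gives her at most $K-B-\bar t_j$. In both cases $\bar t_j\le K-B$. Conditional on this type and $m$, principal $j$ therefore gets at most $2K-B<0$.

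His deviation is thus worth at most $0$, and $0\le\Pi_j(h)$ by (PC).

\medskip\noindent\underline{Longer deviations.} The agent's future flow payoffs are bounded, so the one-step deviation principle applies to her. For principal $j$, iterate the one-step inequalities. Under any strategy, his expected payoff through date $n$, plus the discounted expectation of $\Pi_j$ at date $n+1$, is at most his prescribed payoff. Since $\Pi_j\ge0$, no strategy gives him more. $\blacksquare$

\subsection{Proof of Proposition \ref{prop:nec}}\label{app:nec}

Fix a bounded equilibrium. Take as nodes the public histories that begin a period and have positive probability. Let $R(h)$ be the set of message profiles, rejections included, that have positive probability at $h$. Let $E_j(h,r)$ be the selected option sets, and take $\alpha_j$ and $\sigma_h$ from the equilibrium. For types with $\mu_h(\theta)=0$, define $\sigma_h$ arbitrarily. This plan has the same outcome, and $\Pi_j(h)$ is $j$'s equilibrium continuation payoff.

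By Condition \ref{cond}, a principal who always offers the empty contract gets at least $0$ from any history. This gives (PC).

After $(h,r)$, an option in the support of $\alpha_j(h,r)$ gives $j$ exactly $G_j(o_j\mid h,r)$. Any other option, followed by empty contracts, gives him at least $G_j(o_j\mid h,r)$. Sequential rationality yields (OB).

Let $W^e(h,\theta)$ be the agent's equilibrium value. She can copy in the game any policy of reporting and quitting, where quitting means rejecting forever. So $W^e\ge W$.

Now suppose that $\mu_h(\theta)>0$, and that type $\theta$ sends $r$ with positive probability. Her equilibrium play after $r$ stays in the tree with probability one, so it is worth at most $w(h,r,\theta)$. Since $r$ is optimal for her,
\[
W(h,\theta)\le W^e(h,\theta)\le w(h,r,\theta)\le W(h,\theta).
\]
This is (IC). $\blacksquare$

\subsection{Proof of Theorem \ref{thm:rev}}\label{app:rev}

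Fix a sustainable plan and a node $h$. Let $\lambda_r$ be the probability of report $r$. Let $Q_j(r)$ be $j$'s expected payoff from $h$ onward conditional on $r$. Then $\sum_r\lambda_r\mu_{h,r}=\mu_h$ and $\sum_r\lambda_rQ_j(r)=\Pi_j(h)$.

Maximize $\sum_r\lambda'_r\sum_jQ_j(r)$ over the nonempty polytope
\[
\Big\{\lambda'\ge0:\ \sum_r\lambda'_r\mu_{h,r}=\mu_h\Big\},
\]
and take an optimal extreme point $\lambda'$. The posteriors with $\lambda'_r>0$ are linearly independent. Retain only these reports. For $\mu_h(\theta)>0$, set
\[
\sigma'_h(r\mid\theta)=\lambda'_r\mu_{h,r}(\theta)/\mu_h(\theta).
\]
The retained posteriors are unchanged, and each such type sends only reports that she sent before.

Let $d_j=\sum_r\lambda'_rQ_j(r)-\Pi_j(h)$ and $d=\sum_jd_j$. Optimality of $\lambda'$ gives $d\ge0$. In every option of $j$ at $h$, replace $(t_j,s_j)$ by
\[
(t_j-d_j+d/J,\ \ s_j+d/J).
\]
The agent's total payment is unchanged, and $j$'s flow payoff falls by $d_j$.

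Do this at the root and then at every retained node, always computing $Q_j$ and $d_j$ from the original plan. The $d_j$ are uniformly bounded, so the result is a plan. The original values $\Pi_j(h)$ are bounded and satisfy the payoff recursion of the new plan, so they are its values. Thus (PC) holds. Each $G_j(\cdot\mid h,r)$ shifts by a constant, so (OB) holds.

The agent has fewer reports and the same payoffs from those that remain, so her value cannot rise. A type with positive probability who follows $\sigma'$ reaches only types with positive probability. She uses only reports that attained $W$ in the original plan, and so she still obtains $W$. Hence (IC) holds, and the payoffs of the initial types are preserved.

Finally, the matrix $(\mu_{h,r}(\theta))$ of retained posteriors has full row rank. A nonzero term in a nonzero maximal minor gives an injection $r\mapsto\theta(r)$ with $\mu_{h,r}(\theta(r))>0$. Renaming $r$ as $\theta(r)$ makes the plan direct. The second assertion follows from Propositions \ref{prop:suff} and \ref{prop:nec}. $\blacksquare$

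\subsection{Proof of Corollary \ref{cor:commit}}\label{app:cor}

We use singleton option sets with no burning, so (OB) is vacuous. By Proposition \ref{prop:suff}, it is enough to check (IC) and (PC).

(i) At each node, the types with positive probability report truthfully. Report $\theta$ at date $n$ selects $y_n(\theta)$ and the transfers $t_j=-v_j(y_n(\theta))$. Every principal earns zero, and the agent receives the total surplus. Any policy of misreporting or quitting yields the surplus of some feasible action policy. Truth-telling is therefore optimal.

(ii) The agent reports her type at the root, and each later node has a single report. The initial report $\theta$ selects $y(\theta)$ and $t_j=\omega_j\pi(\theta)-v_j(y(\theta),\theta)$ in every period. Condition (PC) follows from $\pi\ge0$. After an initial report $\theta'$, type $\theta$ receives $u(y(\theta'),\theta)-\tau(\theta')$ in each period until she quits. Her truthful flow is at least this amount and is nonnegative, which gives (IC). $\blacksquare$

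\subsection{Proof of Theorem \ref{thm:audit}}\label{app:audit}

The following lemma applies to both kinds of audit. Given a profile $c^*$ of contracts, call a principal a \emph{complier} if he offers his contract in $c^*$.

\begin{lemma}\label{lem:complete}
Let every option set in $c^*$ consist of one option and its fined copy. Fix any rule by which compliers decide on fines, as a function of their information. This rule can be completed to strategies and beliefs that are sequentially rational at Stages 2 and 3 after every offer profile other than $c^*$.
\end{lemma}

\noindent\textbf{Proof.} A complier is indifferent under every belief, so his rule is optimal.

For each $j$ and $c_j\ne c_j^*$, the profile $(c_j,c^*_{-j})$ and the rule define a finite game between the agent and $j$. Choose a sequential equilibrium of it. This also fixes what $j$ does and believes when he has offered $c_j$ and is uninformed.

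At a profile with several deviators, their uninformed behavior is now fixed. Choose a sequential equilibrium of the remaining finite game between the agent and the informed deviators. An informed principal knows the offers, so these choices do not conflict across profiles. $\blacksquare$

\medskip\noindent\underline{Necessity.} Each type can copy another type or reject everyone, so $z$ is feasible. Let $j$ deviate to the empty contract. Under joint participation he gets $0$.

Under separate participation, pick for each $\theta$ a message profile $m(\theta)$ that is worst for $j$ among those she then sends. Given $m(\theta)$, the rivals choose their options independently. Let $x(\theta)$ be the profile of mean actions and $\tau(\theta)$ the mean total payment. Since $m(\theta)$ is optimal for $\theta$, the pair $(x,\tau)$ is a boycott of $j$. Its value is at most the payoff from the deviation, which is at most $\Pi_j(z)$.

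\medskip\noindent\underline{Sufficiency under separate participation.} For each $j$ take a boycott $(x^j,\tau^j)$ of value at most $\Pi_j(z)$. By subtracting a constant from $\tau^j$, we may assume that
\[
u(x^j(\theta),\theta)-\tau^j(\theta)\ge3K\quad\text{for all }\theta.
\]
The contract $c_k^*$ has messages $\theta\in\Theta$ and $(j,\theta)$ for $j\ne k$. They select, respectively,
\[
z_k(\theta)\qquad\text{and}\qquad\big(x_k^j(\theta),\ \tau^j(\theta)/(J-1),\ 0\big),
\]
each together with its fined copy. Let $T$ bound $|t_k|$ over all unfined options, and set the fine at $L=(T+3K)/\varepsilon$.

Call the offers and messages \emph{regular} in two cases. In the first, nobody has deviated and all principals receive the same message $\theta$. In the second, only $j$ has deviated, he is rejected, and all his rivals receive the same message $(j,\theta)$. A complier fines exactly when he is informed and the offers and messages are not regular. In an irregular case, each complier who is not rejected thus collects at least $-T+\varepsilon L=3K$ in expectation.

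At $c^*$, an irregular profile that does not reject everyone gives the agent at most $K-3K<0$. Since $z$ is feasible, sending her true type to all is optimal. It yields $z$.

Elsewhere use Lemma \ref{lem:complete}. Suppose that $j$ alone deviates. Among regular profiles, $(j,\theta)$ is optimal for type $\theta$ and gives her at least $3K$. Move to this profile all the probability that she puts on regular profiles. The continuation remains an equilibrium, because $j$ has no choice to make after being rejected.

If type $\theta$ sends an irregular profile, her expected payment $\bar t_j$ to $j$ satisfies $K-\bar t_j\ge3K$. Principal $j$ then gets at most $-K\le v_j(x^j(\theta),\theta)$. So, type by type, he gets at most his boycott payoff, and the deviation is unprofitable.

\medskip\noindent\underline{Sufficiency under joint participation.} Use the same construction without the messages $(j,\theta)$. The argument at $c^*$ is unchanged. After $j$ deviates, every accepting profile is irregular. The agent sends one only if $K-3K-\bar t_j\ge0$, and then $j$ gets at most $-K$. Rejection gives him $0$. So the deviation is worth at most $0\le\Pi_j(z)$. $\blacksquare$

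\subsection{Proof of Theorem \ref{thm:offers}}\label{app:offers}

Given the offers, each principal's mean option depends only on his own message. His mean options, together with the null option, therefore form a menu. The agent chooses optimally from the product of these menus.

(ii) On the path, $j$'s menu contains every $z_j(\theta')$, so $z$ is separately feasible. If $j$ deviates to the delegated contract that lists $D_j$, his rivals' behavior defines some menus $D_{-j}$. He then gets at least $\Pi_j^-(D_j,D_{-j})$. The bound follows.

(i) Let $T$ bound $|t_k|$ over $z$ and all the menus $D_k^j$. Take $B>T+2K$ and the fine $L=2B/\varepsilon$. The contract $c_k^*$ has messages $\theta\in\Theta$ and $(j,o)$, where $j\ne k$ and $o=(y,t,s)\in D_k^j$. They select $z_k(\theta)$ and $(y,t-B,s)$, respectively, each together with its fined copy.

A complier never fines a message $\theta$. He fines $(j,o)$ exactly when he is informed and the set of deviators is not $\{j\}$. If the set of deviators is not $\{j\}$, the message $(j,o)$ therefore costs the agent at least $-T-B+2B>2K$ in expectation. Changing her message to one principal changes $u$ by at most $2K$ and does not affect the other principals. So such a message is strictly worse than rejecting that principal.

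At $c^*$ she thus chooses from the product in the definition of separate feasibility, and $z(\theta)$ is optimal.

Elsewhere use Lemma \ref{lem:complete}. Suppose that $j$ alone deviates. Sending rival $k$ the message $(j,(0_k,0,0))$ pays her $B$. Rejecting him, or sending any message not of the form $(j,o)$, pays her at most $T<B-2K$. She therefore sends only messages $(j,o)$ to the rivals. Up to a constant in her payoff, she chooses from $D^j_{-j}$ and from $j$'s menu $D_j$ of mean options. Hence $j$ gets at most $\Pi_j^+(D_j,D_{-j}^j)\le\Pi_j(z)$.

(iii) Let $D_k^j$ consist of the null option and $(x_k,-3K,0)$, where $x_{-j}$ is as in the hypothesis. The agent always takes the second option. Any option that she takes from $j$ then satisfies
\[
t_j\le u(y_j,x_{-j},\theta)-u(0_j,x_{-j},\theta),
\]
so $j$ gets at most $0$. Part (i) gives sufficiency. By Condition \ref{cond}, the menu containing only the null option secures $0$. Part (ii) gives necessity. $\blacksquare$

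\subsection{Proof of Proposition \ref{prop:noburn}}\label{app:noburn}

(i) Define the fined copy of $(y_j,t_j,0)$ as
\[
\big(y_j',\ t_j+C_j(y_j')-C_j(y_j),\ 0\big),
\]
where $y_j'$ is any action with $C_j(y_j')\ge C_j(y_j)+2B$. It gives $j$ the same flow payoff and charges the agent at least $B$. These are the only properties of fined copies used in Appendix \ref{app:suff}. Fined copies are always followed by $\bot$, so their effect on the next type is irrelevant. Outside the plan, that proof uses only $|u|\le K$ and $v_j\le K$. Appendix \ref{app:nec} does not use burning, and Condition \ref{cond} holds because $v_j(0_j,y_{-j},\theta)=0$.

(ii) Give each option one fined copy for every other principal, in which the extra $2B$ is paid to that principal. In Case 1 of Appendix \ref{app:suff}, confine a rival who fines to copies whose recipient is not the deviator. Such a recipient exists because $J\ge3$. The payoffs of the agent and of the deviator are as before. Receipts from other principals do not depend on a principal's own option, so they do not alter his best replies at Stage 3. The rest of the proof is unchanged. $\blacksquare$

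\end{document}
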